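\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\lambda}
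\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{\Large\bf Mirror manifolds for Hilbert schemes and symmetric product stacks of Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\begin{abstract}
For every $n\geq 2$, we construct a mirror of the Hilbert scheme of $n$ points on an Enriques surface $Y$ by smoothing $\Sym^n(Y)$. The universal covers of the smoothing and of the Hilbert scheme are Calabi--Yau manifolds of dimension $2n$ with mirror Hodge diamonds. The period map of the new family agrees with that of the small quantum connection of $[\Sym^n(Y)]$ to first order in the twisted sector variable. In particular, its Yukawa coupling along the boundary is the intersection form of the Hilbert scheme.
\end{abstract}

\section{Overview}
Let $Y$ be an Enriques surface and $n\geq 2$. The Hilbert scheme $\Hilb^n(Y)$ is a crepant resolution of $\Sym^n(Y)$. Its fundamental group is $\bZ/2$, and its universal cover $\wt{\Hilb}{}^n(Y)$ is a Calabi--Yau manifold of dimension $2n$ \cite{NW,OS}.

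The quantum cohomology of the symmetric product stack of a surface depends on the K\"ahler parameters of the surface and on one more variable $u$, which records simple branch points. Cheong and Gholampour \cite{CG} computed the resulting two-point connected series for the $A_r$ resolutions. For a compact surface with numerically trivial canonical class, mirror symmetry predicts that these variables are the complex moduli of another manifold. For a K3 surface, this manifold is a deformation of the Hilbert scheme itself \cite{V}. That cannot be so for $Y$, because $\Hilb^n(Y)$ has $b_2=11$ but only $10$ moduli \cite{F,H}. To our knowledge, no mirror was known. We obtain one by deforming the singularities of $\Sym^n(Y)$ instead of resolving them.

\begin{theorem}\label{main1}
The Kuranishi space $B$ of the variety $\Sym^n(Y)$ is smooth of dimension $11$. The symmetric products of Enriques surfaces form a smooth divisor $B_0\subset B$, and every fiber $V$ over $B\setminus B_0$ is a projective manifold with $\pi_1(V)=\bZ/2$. Its universal cover $\wt V$ is a Calabi--Yau manifold, and for all $p,q$,
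$$h^{p,q}(\wt V)=h^{2n-p,q}\big(\wt{\Hilb}{}^n(Y)\big).$$
\end{theorem}

For $n=2$ we get $(h^{1,1},h^{3,1},h^{2,2})(\wt V)=(10,12,132)$. For $n\geq 3$ we get $(h^{1,1},h^{2n-1,1})(\wt V)=(10,11)$.

Our second result compares periods with quantum multiplication. Let $H^{2n}(\wt V)^-$ be the anti-invariant cohomology, which contains the volume form. Let $\widehat B\to B$ be the double cover branched along $B_0$. Write $H^2(\Hilb^n(Y))=H^2(Y)\oplus\bC\de$, where $\de=c_1(\cO^{[n]})$.

\begin{theorem}\label{main2}
The variation of Hodge structure $H^{2n}(\wt V)^-$ extends over $\widehat B$. There are coordinates $(z,u):\widehat B\to H^2(Y)\times\bC$, with $B_0=\{u=0\}$, and a constant linear isomorphism $\Phi:H^*(\Hilb^n(Y))\to H^{2n}(\wt V)^-$, such that the Hodge filtration satisfies
\begin{equation}\label{period}
F^p(z,u)\equiv\Phi\Big(e^{z+u\de}\cup H^{\leq 4n-2p}(\Hilb^n(Y))\Big)\mod u^2.
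\end{equation}
Up to $\Phi$, the right side is the period map of the small quantum connection of $[\Sym^n(Y)]$ modulo $u^2$.
\end{theorem}

Thus along $B_0$ the eleven Kodaira--Spencer operators are the operators of quantum multiplication by the eleven divisors of the stack, and the Yukawa coupling is the degree $2n$ intersection form of $\Hilb^n(Y)$. We expect the two period maps to agree to all orders in $u$, but we do not prove this. Invariants of nonzero degree can first contribute at order $u^2$, so Theorem \ref{main2} does not count curves.

That resolution and deformation of an orbifold can be mirror to each other was observed by Vafa and Witten \cite{VW} for a torus quotient. Joyce \cite{J} explained the role of Weyl group monodromy in such desingularizations. Ruan \cite{R} conjectured that the cohomology of a smoothing is an orbifold cohomology twisted by local systems on the sectors, and Proposition \ref{nearby} gives a description of this form for $V$. Deformations of symmetric products and Hilbert schemes of surfaces were studied by Fantechi \cite{F}. Our local model is the Calogero--Moser space \cite{W,EG}, and the $\mathfrak{sl}_2$ argument in Section \ref{s:periods} is a local form of Verbitsky's \cite{V}.

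Section \ref{s:1} collects facts on the Hilbert--Chow morphism and shows that the Calogero--Moser family is determined by its first order term. In Section \ref{s:2} we construct $V$, compute its Hodge numbers, and prove Theorem \ref{main2}.

\paragraph{Convention} We work in the analytic topology, shrink germs when necessary, and take cohomology with complex coefficients. A Calabi--Yau manifold is projective and simply connected, with trivial canonical bundle and no holomorphic forms of intermediate degree. For Hodge modules we refer to \cite{S}.

\section{Preliminaries}\label{s:1}
\paragraph{Enriques surfaces}
Let $X\to Y$ be the K3 cover, $\iota$ its involution and $\si$ a symplectic form on $X$. As $\iota^*\si=-\si$, the tensor $\si^{-2}$ trivializes $K_Y^{-2}$. We write $\bL$ for the nontrivial rank one local system on any space with fundamental group $\bZ/2$. The eigenspaces of $\iota$ on $H^*(X)$ are
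$$H^+=H^*(Y),\qquad H^-=H^*(Y,\bL).$$
The first has Hodge types $(0,0),(1,1),(2,2)$ and the second $(2,0),(1,1),(0,2)$, with multiplicities $1,10,1$ in both cases. Both carry the pairing $\int_Y=\frac12\int_X$. Recall that $H^1(\cO_Y)=H^2(\cO_Y)=H^2(T_Y)=0$ and $h^1(T_Y)=10$.

\paragraph{The Hilbert--Chow morphism}
Let $S$ be a smooth surface and $\rho:\Hilb^n(S)\to\Sym^n(S)$. For a partition $\la=(\la_1,\ldots,\la_\ell)$ of $n$, put $\age(\la)=n-\ell$ and
$$\nu_\la:S^\ell\to\Sym^n(S),\qquad (x_i)\mapsto\textstyle\sum\la_ix_i .$$
The tuples of distinct points map onto a stratum $Z_\la$. The fiber of $\rho$ over a point of $Z_\la$ is a product $\prod P_{\la_i}$ of punctual Hilbert schemes. Each $P_k$ is irreducible of dimension $k-1$ and simply connected, and for $k\geq2$ the ample class $\de$ spans $H^2(P_k)$ \cite{B,ES}. So if $\de_i$ denotes this class on the $i$-th factor, then $\prod\de_i^{\la_i-1}$ spans the top cohomology of the fiber. With this choice of generator, the decomposition of G\"ottsche and Soergel \cite{GS} reads
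\begin{equation}\label{GS}
R\rho_*\bQ=\bigoplus_\la(\nu_{\la*}\bQ)^{\Aut(\la)}[-2\,\age(\la)](-\age(\la)).
\end{equation}
It holds for Hodge modules. Taking graded de Rham complexes gives (cf. \cite{Fu})
\begin{equation}\label{forms}
R^r\rho_*\Omega^p=\bigoplus_{\age(\la)=r}(\nu_{\la*}\Omega^{p-r}_{S^\ell})^{\Aut(\la)}.
\end{equation}

The summands of \eqref{GS} are orthogonal for Poincar\'e duality, which on the summand $\la$ is a constant $e_\la$ times the duality of $S^\ell$. If $\age(\la')=\age(\la)+1$, the component of $\de\cup$ from $\la$ to $\la'$ is a morphism of sheaves. The preimage $\nu_\la^{-1}(Z_{\la'})$ is a disjoint union of open subsets of diagonals, \'etale over $Z_{\la'}$. By adjunction, this component has the form
\begin{equation}\label{join}
\textstyle\sum_d m_d\,d^*,
\end{equation}
where $d:S^{\ell-1}\to S^\ell$ runs over the diagonal embeddings with $\nu_\la d=\nu_{\la'}$. The constants $e_\la$ and $m_d$ are computed locally, so they do not depend on $S$. We call the sum $J$ of the components \eqref{join} the join operator. The map $R^r\rho_*\Omega^p\to R^{r+1}\rho_*\Omega^{p+1}$ induced by $\de$ is also given by \eqref{join}. Indeed, this holds along each $Z_{\la'}$, and the summands of \eqref{forms} are torsion free on their supports.

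For a vector space $A$, let
$$\bF(A)=\bigoplus_\la(A^{\otimes\ell})^{\Aut(\la)}.$$
If $A$ is a commutative Frobenius algebra, the constants $e_\la$ and $m_d$ define a pairing and an operator $J$ on $\bF(A)$, with $d^*$ multiplying two factors. We have $H^*(\Hilb^n(Y))=\bF(H^+)$. A class $z\in H^2(Y)$ acts on the summand $\la$ by $\sum\la_iz_i$, where $z_i$ is $z$ on the $i$-th factor. As $K_Y$ is torsion, Lehn's formula \cite{L} shows that $\de\cup$ changes the age by $\pm1$. It is self-adjoint, so
\begin{equation}\label{Lehn}
\de\cup=J+J^*.
\end{equation}

\paragraph{First order deformations}
For $Z=\Sym^n(S)$, let $\cT^i=\mathcal{E}xt^i(\Omega_Z,\cO_Z)$. The quotient map $q:S^n\to Z$ is \'etale in codimension one, so $\cT^0=(q_*T_{S^n})^{\mathfrak S_n}$. Let $\nu:S\times\Sym^{n-2}(S)\to Z$ send $(x,D)$ to $2x+D$.

\begin{lemma}\label{T1}
There is an isomorphism $\cT^1\cong\nu_*(K_S^{-2}\boxtimes\cO)$, compatible with local isomorphisms of surfaces.
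\end{lemma}
\begin{proof}
Let $W$ be the union of the strata of age at least $2$. It has codimension $4$ or is empty. At a singular point of $Z\setminus W$ with double point $x$, the transversal singularity is the cone $\{\det b=0\}\subset\Sym^2(T_xS)$. Its first order deformations form the line $(\wedge^2T_xS)^{\otimes2}$ in which $\det$ takes its values. This proves the lemma off $W$.

We extend over $W$ by Schlessinger's depth argument \cite{Sch}. The sheaves $\cO_Z$ and $\cT^0$ are Cohen--Macaulay. So for a Stein open set $U$, the group $\Ext^1_U(\Omega_Z,\cO_Z)$ is unchanged on removing $W$, and $H^i(U\setminus W,\cT^0)=0$ for $i=1,2$. The local-to-global spectral sequence gives $\cT^1(U)=\cT^1(U\setminus W)$. The other sheaf has the same property, since $S\times\Sym^{n-2}(S)$ is normal and $\nu^{-1}(W)$ has codimension at least $2$.
\end{proof}

\paragraph{The Calogero--Moser family}
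Let $\cC\to\bC$ be the affine quotient by $GL_n$ of
$$\{(P,Q,i,j,c):\ [P,Q]+ij=c\cdot\mathrm{Id}\},$$
where $P,Q$ are $n\times n$ matrices, $i$ is a column, $j$ is a row and $c\in\bC$. The family is flat, with central fiber $\Sym^n(\bC^2)$ and all other fibers smooth \cite{W,EG,GG}. The quotient $\cM$ of the stable locus is smooth over $\bC$. The projective map $\cM\to\cC$ is an isomorphism for $c\neq0$ and equals $\rho$ for $c=0$ \cite{N}. In particular it is a small resolution.

Under the isomorphism $T\cong\Omega^1$ given by the symplectic form of $\Hilb^n(\bC^2)$,
\begin{equation}\label{KS}
\text{the Kodaira--Spencer class of $\cM$ at $c=0$ is a nonzero multiple of }\de\in H^1(\Omega^1).
\end{equation}
Indeed, the frame bundle of the determinant line bundle on $\cM$ is the symplectic reduction by $SL_n$, and $c$ is a multiple of the moment map of the remaining $\bC^\times$. If $s$ is a local fiber coordinate, the Hamiltonian field of $\log s$ descends to a lift of a fixed nonzero multiple of $\partial_c$. Two such lifts differ by the Hamiltonian field of the logarithm of the transition function.

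The involution $(P,Q,i,j,c)\mapsto(P^T,Q^T,j^T,-i^T,-c)$ of $\cC$ is trivial on the central fiber, so every anti-invariant function is $c$ times an invariant one. Hence the quotient $\cC'$ is a flat deformation of $\Sym^n(\bC^2)$ with parameter $t=c^2$, and $\cC$ is its pull-back.

\begin{lemma}\label{class}
The first order class of $\cC'$ is a nonzero constant multiple of $\mu=(\partial_x\wedge\partial_y)^2$.
\end{lemma}
\begin{proof}
The family is equivariant for the torus of $\bC^2$, and $t$ has the weight of $x^2y^2$. Suppose it is equivariantly trivial modulo $t^k$. By Lemma \ref{T1}, its class at order $t^k$ is $h\mu$, where $h$ is a polynomial function of bidegree $(2-2k,2-2k)$. So $h$ is constant if $k=1$ and zero if $k\geq2$. If the constant were zero, the family would be trivial to all orders. This is impossible, since its general fiber is smooth.
\end{proof}

We rescale $c$ and $t$ so that the class is $\mu$.

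\begin{lemma}\label{rigid}
A deformation of a germ of $\Sym^n(\bC^2)$, over $\bC[t]/t^m$ with $m\geq2$ or over a disc, whose first order class is $\mu$, is isomorphic to the deformation induced by $\cC'$. The same holds for deformations of the product of the germ with a smooth parameter space, relative to the parameters.
\end{lemma}
\begin{proof}
Embed both deformations in $\bC^N\times\bC$. Let $G=f+tf_1+\cdots$ be a column of equations for $\cC'$, and $G'$ one for the other deformation. Suppose that $G'\equiv G$ modulo $t^{k+1}$; the hypothesis lets us arrange this for $k=1$. By flatness, the coefficient of $t^{k+1}$ in $G'-G$ defines a class $e$ in the stalk of $\cT^1$.

Lift a germ $\xi\in\cT^0$ to a vector field on $\bC^N$. Then $\xi f=Mf$ for a matrix of functions $M$, and we put $D=\xi-M$. The column $\exp(t^kD)G$ is obtained from $G$ by a change of coordinates and of generators, both trivial modulo $t^k$. Since $Df=0$,
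$$\exp(t^kD)G\equiv G+t^{k+1}Df_1\mod t^{k+2}.$$

We claim that the $\cO_Z$-linear map $\cT^0\to\cT^1$, $\xi\mapsto[Df_1]$, is onto. The class $[Df_1]$ is the derivative of $[f_1]=\mu$ along the flow of $\xi$. If $\xi$ is induced by a vector field $\eta$ on $\bC^2$, Lemma \ref{T1} identifies it with the Lie derivative $-2\,\mathrm{div}(\eta)\mu$. Every polynomial is a divergence, so the image contains $g\mu$ for every polynomial $g$ on the first factor of $\bC^2\times\Sym^{n-2}(\bC^2)$. These $g$ generate $\nu_*\cO$ over $\cO_Z$, because the power sums $p_h$ generate the ring of multisymmetric functions and satisfy $p_h(D)=p_h(2x+D)-2h(x)$. This proves the claim.

We may therefore assume $e=0$. A further change, trivial modulo $t^{k+1}$, then gives $G'\equiv G$ modulo $t^{k+2}$. These changes converge $t$-adically. Over a disc they yield a formal solution $(a,E)$ of the analytic system
$$G(x+ta,t)=(1+tE)\,G'(x,t),$$
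and Artin's theorem \cite{A} provides a convergent one. It defines a morphism of flat families which is the identity on the central fiber, hence an isomorphism. With parameters the proof is the same, since the surjection $\cT^0\to\cT^1$ is replaced by its pull-back.
\end{proof}

\section{The mirror family}\label{s:2}
From now on $Z=\Sym^n(Y)$.

\subsection{Construction}
\paragraph{Adapted charts}
Given a point $\sum\la_ix_i\in Z_\la$, choose lifts $\tilde x_i\in X$, and Darboux charts for $\si$ at the $\tilde x_i$ with disjoint images in $\bC^2$. They identify a neighborhood of the point with an open subset of $\Sym^n(\bC^2)$, and the section $\si^{-2}$ of $\cT^1$ with $\mu$. By Lemma \ref{rigid}, any deformation of $Z$ whose first order class in $H^0(\cT^1)$ is $\si^{-2}$ is identified with $\cC'$ near this point. We call such an identification a chart adapted to the lifts.

\begin{prop}\label{smooth}
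The germ $B$ is smooth of dimension $11$, and $B_0$ is a smooth divisor. The fibers $V$ over $B\setminus B_0$ are projective manifolds with $\pi_1(V)=\bZ/2$, and $K_{\wt V}$ is trivial.
\end{prop}
\begin{proof}
The K\"unneth formula gives $H^i(Z,\cT^0)=H^i(Y,T_Y)$. Lemma \ref{T1} gives $H^0(Z,\cT^1)=\bC\si^{-2}$ and $H^1(Z,\cT^1)=0$. So the tangent space of $B$ fits into an exact sequence
$$0\to H^1(Y,T_Y)\to T_0B\to\bC\si^{-2}\to0 .$$
Let $v\in T_0B$ have nonzero image, which we may take to be $\si^{-2}$ by scaling $\si$. Suppose $v$ has been extended to a deformation over $\bC[t]/t^m$. Adapted charts show that this deformation extends locally over $\bC[t]/t^{m+1}$. The obstructions to patching the local extensions lie in $H^1(\cT^1)$ and $H^2(\cT^0)$, and both groups vanish. Thus $v$ is tangent to a formal arc in $B$. The lowest order term of any equation of $B$ must vanish at all such $v$, so $B$ is smooth.

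The Kuranishi family $\{Y_z\}$ of $Y$ gives a smooth divisor $B_0\subset B$ with tangent space $H^1(Y,T_Y)$ and fibers $\Sym^n(Y_z)$. Choose symplectic forms $\si_z$ depending holomorphically on $z$, and coordinates $(z,t)$ on $B$ with $B_0=\{t=0\}$. After multiplying $t$ by a unit in $z$, we may assume that
\begin{equation}\label{norm}
\text{the class of $\partial_t$ in $H^0(\cT^1)$ at $(z,0)$ is }\si_z^{-2}.
\end{equation}
Darboux charts can be chosen to depend holomorphically on $z$. By Lemma \ref{rigid}, the Kuranishi family is then locally isomorphic to $\cC'\times B_0$. Hence its fibers over $t\neq0$ are smooth. Since $H^2(Z,\cO_Z)=0$, an ample line bundle on $Z$ extends, and the family is projective.

The resolution $\cM$ shows that the Milnor fiber at a point of $Z_\la$ is homotopy equivalent to $\prod P_{\la_i}$, which is connected and simply connected. So a covering space of $V$ is trivial on each Milnor fiber and descends along the specialization map $V\to Z$. This gives $\pi_1(V)=\pi_1(Z)=H_1(Y,\bZ)=\bZ/2$. Finally, the family is Gorenstein and $K_Z^2$ is trivial. So $c_1(V)$ is torsion, and the simply connected manifold $\wt V$ has trivial canonical bundle.
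\end{proof}

\subsection{Hodge numbers}
We use the coordinates $(z,c)$ on $\widehat B$, where $t=c^2$ and \eqref{norm} holds. Fix $z$, drop it from the notation, and let $\cV\to\Delta$ be the family over the $c$-disc.

\paragraph{Nearby cycles}
In an adapted chart, the intersection complex of $\cV$ is the direct image of the constant Hodge module on the small resolution $\cM$. As $\cM$ is smooth over $\Delta$, it has no vanishing cycles. The same holds after twisting by $\bL$. Therefore $H^*(V)$ and $H^*(V,\bL)$ have trivial monodromy around $c=0$, and by Griffiths' removable singularity theorem these variations extend over $\widehat B$. Their fibers at $c=0$ are $H^*(Z,\Psi)$ and $H^*(Z,\Psi\otimes\bL)$, where $\Psi=\psi_c\bQ$ is the complex of nearby cycles.

An adapted chart identifies $\Psi$ with $R\rho_*\bQ$, compatibly with Hodge module structures, cup products and duality. In particular it provides classes $\de_i$ in the stalk of $\cH^2(\Psi)$ at $\sum\la_ix_i$.

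\begin{lemma}\label{sign}
The class $\de_i$ depends only on the lift $\tilde x_i$, and changes sign when $\tilde x_i$ is replaced by $\iota(\tilde x_i)$. The involution $c\mapsto-c$ of $\cV$ sends each $\de_i$ to $-\de_i$.
\end{lemma}
\begin{proof}
For each $i$ with $\la_i\geq2$, take a nearby point of $Z$ at which two points near $x_i$ coincide, at $x$ say, and all others are distinct. In the model, the vanishing sphere there is the exceptional curve. The $\de_i$ form the basis dual to these spheres, so it suffices to see how the spheres are oriented.

At such a point the family over the $t$-disc has smooth total space, whose tangent space is the Zariski tangent space of $Z$. The function $t$ is Morse--Bott, with normal space $\Sym^2(T_xY)$ and Hessian a fixed multiple of $\det$. On $Z$, two adapted charts differ near $x_i$ by a map $g$ of Jacobian $\epsilon$, where $\epsilon=1$ if the lifts agree and $\epsilon=-1$ otherwise. So on the normal space they differ by $\Sym^2(dg)$, an orthogonal transformation of determinant $\epsilon^3=\epsilon$. An orthogonal transformation acts on the vanishing sphere by its determinant, which proves the first assertion. The involution acts as the monodromy around $t=0$, which is $-1$ on a two-dimensional vanishing sphere.
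\end{proof}

\begin{prop}\label{nearby}
There is an isomorphism of shifted Hodge modules
$$\Psi\cong\bigoplus_\la\big(\nu_{\la*}(\bL^{\la_1-1}\boxtimes\cdots\boxtimes\bL^{\la_\ell-1})\big)^{\Aut(\la)}[-2\,\age(\la)](-\age(\la)),$$
which becomes \eqref{GS} in every adapted chart. The involution $c\mapsto-c$ acts on the summand $\la$ by $(-1)^{\age(\la)}$.
\end{prop}
\begin{proof}
By \eqref{GS}, the Hodge module $\Psi[2n]$ is pure, and its decomposition by strict support has one summand for each $\la$. This summand is the intermediate extension of the rank one local system $\cH^{2r}(\Psi)|_{Z_\la}$, of type $(r,r)$, where $r=\age(\la)$. By Lemma \ref{sign}, the section $\prod\de_i^{\la_i-1}$ trivializes the pull-back of this local system to the preimage of $Z_\la$ in $X^\ell$. The section is invariant under $\Aut(\la)$. The involution of the $i$-th factor multiplies it by $(-1)^{\la_i-1}$, and $c\mapsto-c$ multiplies it by $(-1)^r$. So the two sides agree over $Z_\la$. The displayed summand is also an intermediate extension, because $\nu_\la$ is finite and $Y^\ell$ is smooth.
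\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $H^{(m)}=H^+$ for $m$ even and $H^{(m)}=H^-$ for $m$ odd. Since $\nu_\la^*\bL=\boxtimes_i\bL^{\la_i}$, Proposition \ref{nearby} and \eqref{GS} give
\begin{equation}\label{four}
\begin{aligned}
H^*(Z,\Psi\otimes\bL)&=\bF(H^-),& H^*(Z,\Psi)&=\bigoplus_\la\Big(\bigotimes_iH^{(\la_i-1)}\Big)^{\Aut(\la)},\\
H^*(\Hilb^n(Y))&=\bF(H^+),\quad& H^*(\Hilb^n(Y),\bL)&=\bigoplus_\la\Big(\bigotimes_iH^{(\la_i)}\Big)^{\Aut(\la)}.
\end{aligned}
\end{equation}
Here a class of type $(p,q)$ in the $i$-th factor contributes $(p+\la_i-1,q+\la_i-1)$ to the Hodge type. The first row has the Hodge numbers of $\wt V$, and the second row those of $\wt{\Hilb}{}^n(Y)$.

Exchanging $H^+$ with $H^-$ exchanges the rows. It replaces $p$ by $2-p$ in each factor, hence $p+\la_i-1$ by $2\la_i-(p+\la_i-1)$. Summing over $i$ gives the mirror relation. A class of type $(p,0)$ in the first row must have all $\la_i=1$, so it is a multiple of $1^{\otimes n}$ or $\si^{\otimes n}$. Thus $\wt V$ has no holomorphic forms of intermediate degree. The rest is Proposition \ref{smooth}.
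\end{proof}

\subsection{Periods and quantum multiplication}\label{s:periods}
\paragraph{The quantum connection}
Let $(2)$ be the twisted divisor of $[\Sym^n(Y)]$. As in \cite{CG}, the extended invariant $\langle\alpha_1,\alpha_2\rangle_{(a,\beta)}$ is $1/a!$ times the genus $0$, degree $\beta$ invariant with insertions $\alpha_1$, $\alpha_2$ and $a$ copies of $(2)$.

\begin{lemma}\label{vanish}
If $\beta\neq0$ and $a\leq1$, then $\langle\alpha_1,\alpha_2\rangle_{(a,\beta)}=0$.
\end{lemma}
\begin{proof}
Let $\alpha_1,\alpha_2$ lie in the sectors of partitions of lengths $\ell_1,\ell_2$. A twisted stable map gives a degree $n$ cover of its domain, together with a map from the cover to $Y$. Suppose a connected component of the cover has $k_1,k_2\geq1$ points over the first two markings and $a'\leq1$ other ramification points. Its arithmetic genus satisfies $2g-2=a'-k_1-k_2<0$. So the cover consists of $m=(\ell_1+\ell_2-a)/2$ trees of rational curves, and each of them lifts to $X$ in two ways.

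It follows that the corresponding moduli space for $[\Sym^n(X)]$, taken over all classes lifting $\beta$, is an \'etale cover of degree $2^m$ of the one for $[\Sym^n(Y)]$. Its obstruction theory is the pull-back. Our invariant is therefore $2^{-m}$ times a sum of invariants of $[\Sym^n(X)]$ of nonzero degree. Each of these vanishes, because $X$ has Picard rank at least $10$ and so has a projective deformation on which a given nonzero class is not algebraic.
\end{proof}

Let $*$ be the quantum product at $\tau=z+u\,(2)$. Let $\mathcal S(\tau)$ be the fundamental solution of $d\mathcal S=\mathcal S\cdot(d\tau\,*)$ with the usual large radius normalization. The period map of the small quantum connection is the filtration $\mathcal S(\tau)H^{\leq4n-2p}_{\mathrm{orb}}$. By Lemma \ref{vanish} and the divisor equation, multiplication by a class in $H^2(Y)$ is classical modulo $u^2$, and multiplication by $(2)$ is classical modulo $u$. Hence $\mathcal S(\tau)\equiv e^{\tau}\cup$ modulo $u^2$.

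The orbifold cohomology ring is isomorphic to $H^*(\Hilb^n(Y))$, with $(2)$ going to a nonzero multiple of $\de$ \cite{LS,FG}. After rescaling $u$, this proves the last assertion of Theorem \ref{main2}.

\paragraph{The transverse derivative}
By \eqref{four}, the fiber of $H^{2n}(\wt V)^-=H^*(V,\bL)$ at $c=0$ is $\bF(H^-)$. We identify it with its associated graded by the Hodge decomposition. Let
$$\theta:\gr_F^p\,\bF(H^-)\to\gr_F^{p-1}\,\bF(H^-)$$
be the derivative of the period map with respect to $c$ at $c=0$. Consider the Frobenius algebra
$$A=H^0(X)\oplus H^{1,1}(X)^-\oplus H^4(X)$$
with trace $\int_Y$. For $k\geq1$, define an $\cO_X$-linear automorphism $w_k$ of $\Omega^\bullet_X$ by
\begin{equation}\label{wk}
w_k(1)=k\si,\qquad w_k|_{\Omega^1}=\mathrm{id},\qquad w_k(\si)=-1/k .
\end{equation}
On cohomology it maps $A$ isomorphically onto $H^-$. Let $w:\bF(A)\to\bF(H^-)$ act on the summand $\la$ by $\bigotimes_iw_{\la_i}$.

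\begin{prop}\label{theta}
We have $w^{-1}\theta w=\gamma(J+J^*)$ on $\bF(A)$, for a constant $\gamma\neq0$ which depends only on $n$.
\end{prop}
\begin{proof}
We realize $\theta$ on the level of sheaves, find its age-raising part in the local model, and recover the rest by duality.

(1) \emph{A sheaf version of $\theta$.} Embed $\cV$ in $\bP^N\times\Delta$. Let $(\mathcal N,F)$ be the filtered $\mathcal D$-module underlying the intersection complex of $\cV$ with coefficients in $\bL$, and let $\DR$ denote the de Rham complex relative to $\Delta$. By Saito's direct image theorem, the direct images of $\gr^p_F\DR(\mathcal N)$ on $\Delta$ are the Hodge bundles of our variation. The derivative of the period map is induced by the symbol of $\partial_c$, an $\cO$-linear map $\gr_F^p\DR(\mathcal N)\to\gr_F^{p-1}\DR(\mathcal N)$.

As there are no vanishing cycles, $\gr_F\mathcal N$ has no $c$-torsion and $(\mathcal N/c\mathcal N,F)$ underlies $\Psi\otimes\bL$. Let $K^p$ be $\gr_F^p\DR(\mathcal N/c\mathcal N)$, shifted so that it is $R\rho_*\Omega^p$ in an adapted chart. Reducing the symbol modulo $c$ gives a morphism
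$$\Theta:K^p\to K^{p-1}[1]$$
in the derived category of $\bP^N$, which induces $\theta$ on hypercohomology. The symbol is the connecting map of the sequence relating the absolute and relative de Rham complexes, and this sequence commutes with direct images over $\Delta$. So in an adapted chart, $\Theta$ is $R\rho_*$ of contraction with the Kodaira--Spencer class of $\cM$.

By Proposition \ref{nearby}, we have globally
$$K^p=\bigoplus_\la\cG_\la^{\,p-\age(\la)}[-\age(\la)].$$
Here $\cG^j_\la$ is the direct image on $Z$ of the sheaf of $j$-forms on $X^\ell$ which are anti-invariant under the involution of each factor and invariant under $\Aut(\la)$.

(2) \emph{Only two components occur.} The component of $\Theta$ from $\la$ to $\la'$ lies in an $\Ext$ group between sheaves, of degree $1+\age(\la)-\age(\la')$. So $\theta$ raises the age by at most $1$. Moreover, its component $\theta_+$ raising the age by $1$ is induced by the map which $\Theta$ gives on cohomology sheaves.

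The derivative $\theta$ anticommutes with the involution $c\mapsto-c$, so by Proposition \ref{nearby} it changes the parity of the age. It is skew-adjoint for the flat intersection pairing, for which the summands are orthogonal. Hence $\theta=\theta_+-\theta_+^*$.

(3) \emph{The local model.} On $\Omega^\bullet_{\Hilb^n(\bC^2)}$, let $L$ be multiplication by the symplectic form and $\Lambda$ contraction with its inverse. They generate an $\cO$-linear action of $\mathfrak{sl}_2$ in which $\Omega^p$ has weight $p-n$. Let $\mathbf w=e^Le^{-\Lambda}e^L$ be the Weyl element. For a $1$-form $\alpha$, the operator
$$\mathbf w(\alpha\wedge)\mathbf w^{-1}=-[\Lambda,\alpha\wedge]$$
is, up to a universal sign, contraction with the vector field dual to $\alpha$. So \eqref{KS} gives $\Theta=\gamma\,\mathbf w(\de\cup)\mathbf w^{-1}$ in any adapted chart, with $\gamma\neq0$ a constant of the model.

We now compute $\mathbf w$ on the sheaves \eqref{forms}. For fixed $r$ the summands have distinct irreducible supports of equal dimension, so $L$ and $\Lambda$ preserve each of them. It suffices to work at a point of $Z_\la$. Over such a point the Hilbert scheme is locally a product of factors $\Hilb^k(\bC^2)=\bC^2\times H_k$ with $k=\la_i$, where $\bC^2$ is the center of mass. The symplectic form of a factor is $k\,dx\wedge dy$ plus a $2$-form on $H_k$. The top direct image of $\Omega^p_{H_k}$ vanishes unless $p=k-1$, so the second term acts on it by zero.

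Thus $L$ acts on the summand $\la$ as multiplication by $\sum\la_i\,dx_i\wedge dy_i$. The weight of a $j$-form there is $j+\age(\la)-n=j-\ell$. Since $L$ and the weights determine $\Lambda$, the action is the tensor product of the actions of the forms $\la_i\,dx_i\wedge dy_i$. Their Weyl elements are the operators \eqref{wk}, so $\mathbf w=\bigotimes_iw_{\la_i}$. Writing $w$ also for this sheaf map, we conclude that
\begin{equation}\label{local}
w^{-1}\Theta w=\gamma\textstyle\sum_dm_d\,d^*
\end{equation}
on cohomology sheaves, in every adapted chart.

(4) \emph{Globalization.} The sheaf $\cA_\la=w^{-1}\cG^\bullet_\la$ consists of the $\Aut(\la)$-invariant forms on $X^\ell$ on which the $i$-th involution acts by $(-1)^{p_i}$, where $p_i$ is the degree in the $i$-th factor. Its cohomology is $(A^{\otimes\ell})^{\Aut(\la)}$. Pull-back along the diagonals $d:X^{\ell-1}\to X^\ell$ defines a global map $\sum m_dd^*:\cA_\la\to\cA_{\la'}$.

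In an adapted chart, all points near $x_i$ are lifted to points near $\tilde x_i$. So there this global map is the one in \eqref{local}. Hence \eqref{local} is an equality of maps of sheaves on $Z$. Taking cohomology gives $w^{-1}\theta_+w=\gamma J$.

(5) \emph{Adjoints.} The intersection pairing on $\bF(H^-)$ is given by the same constants $e_\la$ as the pairing on $\bF(A)$, because duality on $\Psi$ is locally that of $R\rho_*\bQ$. For $a\in A$ and $b\in A^{2j}$, formula \eqref{wk} gives $\int_Yw_k(a)w_k(b)=(-1)^{j+1}\int_Yab$. Give $b_1\otimes\cdots\otimes b_\ell$, with $b_i\in A^{2j_i}$, the degree $\age(\la)+\sum j_i$. Then on $\bF(A)$,
$$\langle w\alpha,w\beta\rangle=(-1)^{n+\deg\beta}\langle\alpha,\beta\rangle .$$
The operator $w^{-1}\theta w$ has degree $1$ and $\theta$ is skew-adjoint, so $w^{-1}\theta w$ is self-adjoint. By (2) and (4) it equals $\gamma(J+J^*)$.
\end{proof}

\paragraph{Comparison of the two period maps}
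It remains to choose the coordinates $z$ and the isomorphism $\Phi$.

\begin{proof}[Proof of Theorem \ref{main2}]
We have already shown that the variation extends, and identified the right side of \eqref{period}. Give $H^+$ the Mukai form $\int_Y(a_2b_2-a_0b_4-a_4b_0)$, for which multiplication by $e^z$ is an isometry. Over $\bQ$, this form and the form on $H^-$ are both isomorphic to $U^{\oplus2}\oplus E_8(-1)$. Choose a rational isometry $\varphi:H^+\to H^-$.

In signature $(2,10)$, a period is not orthogonal to the real isotropic vector $\varphi(\mathrm{pt})$. So we may normalize the symplectic forms by
$$\si_z=\varphi(e^z),\qquad z\in H^2(Y).$$
By the local Torelli theorem, $z$ is a coordinate on $B_0$; it is the usual tube domain coordinate. The Hodge filtration on $H^-$ at $z$ is $F^p=\varphi(e^zH^{\leq4-2p}(Y))$.

Let $D_k$ act on $H^{2j}(Y)$ by $k^{1-j}$, so that $D_ke^{kz}=e^zD_k$. Define $\Phi:\bF(H^+)\to\bF(H^-)$ to be $\bigotimes_i\varphi D_{\la_i}$ on the summand $\la$. The identification $H^{2n}(\wt V)^-=\bF(H^-)$ is flat along $B_0$, since the adapted charts vary holomorphically with $z$. On the summand $\la$ we have
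\begin{equation}\label{Phi}
\Phi\circ(e^z\cup)=\textstyle\bigotimes_i\varphi D_{\la_i}e^{\la_iz}=\bigotimes_i\varphi e^zD_{\la_i}.
\end{equation}
A class of $H^{2j}(Y)$ in the $i$-th factor contributes $j+\la_i-1$ to the complex degree. Its image contributes $(2-j)+\la_i-1$ to the index of the Hodge filtration. These add up to $2\la_i$, so \eqref{period} holds on $B_0$.

Let $\chi_z:H^+\to A$ be the map induced by $\varphi e^z$ on associated graded spaces, followed by $w_1^{-1}$. It preserves the unit and is an isometry in degree $2$. It sends the point class to $-\si_z\eta$, where $\eta$ is the $(0,2)$-part of $\varphi(\mathrm{pt})$. This class has trace $1$, because the Mukai pairing of $e^z$ with $\mathrm{pt}$ is $-1$. So $\chi_z$ is an isomorphism of graded Frobenius algebras. By \eqref{Lehn}, $\bF(\chi_z)$ carries $\de\cup$ to $J+J^*$.

We have $w_k\chi_z=w_1\chi_zD_k$, so \eqref{Phi} induces $w\circ\bF(\chi_z)$ on associated graded spaces. By Proposition \ref{theta}, this map carries $\gamma\,\de\cup$ to $\theta$. Put $u=\gamma c$. The two filtrations in \eqref{period} then agree along $u=0$, and their derivatives in $u$ induce the same maps $\gr_F^p\to\gr_F^{p-1}$ there. Both satisfy Griffiths transversality, so these maps determine the derivatives. This proves \eqref{period}.
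\end{proof}

\end{document}
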